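\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\mathbf{i}}
\newcommand{\la}{\lambda}
\newcommand{\ula}{{\underline{\lambda}}}
\newcommand{\uk}{\underline{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gr}{gr}
\newcommand{\homb}{\Hom^\bullet}
\newcommand{\Endb}{\End^\bullet}

\title{Monoidality of Kato's Reflection Functors via Adjunction}
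\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that Kato's reflection functors for KLR algebras are monoidal. It replaces purity and formality by the adjunction between Lusztig's induction and restriction functors, and works over any field.
\end{abstract}
\maketitle

\section{Introduction}

Let $\mathfrak g$ be of type ADE and let $i$ be a vertex of its Dynkin diagram. Lusztig's symmetry $T_i$ of $U_q(\mathfrak g)$ restricts to an isomorphism between two subalgebras of the positive half \cite[Proposition 38.1.6]{lusztigbook}. In the categorification by KLR algebras \cite{kl1,rouquier}, these subalgebras correspond to categories of modules $\cC_i$ and ${}_i\cC$, and multiplication corresponds to induction. Kato \cite{kato} lifted $T_i$ to an equivalence $\cT_i\colon\cC_i\to{}_i\cC$ in characteristic zero, and McNamara \cite{geometric} extended the construction to all fields.

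McNamara \cite{monoidality} and Kato \cite{kato2} independently proved that $\cT_i$ is monoidal in characteristic zero, the latter in all symmetric types. Both work with weights. The argument of \cite{monoidality} realises every module by a complex of sheaves. This takes pointwise purity, a lift of Frobenius to a dg-algebra, formality and finiteness of global dimension. Induction of modules is then compared with convolution of complexes by d\'evissage.

We prove the theorem (Theorem \ref{main}) without any of these steps. Write $\cL$ for the complex whose Ext algebra is the KLR algebra. The problem is to compute $\homb(\cL,-)$ on a convolution. Instead of resolving the factors of the convolution, we move it to the other side of the $\Hom$. Its left adjoint is Lusztig's restriction functor, which sends $\cL$ to a sum of shifts of summands of $\cL\boxtimes\cL$, so Yoneda's lemma gives the answer. The outcome is a formula for induction in $\cC_i$ (Theorem \ref{induction}) involving only stacks which are unchanged by reflecting the quiver. Two more applications of Yoneda's lemma give the monoidal structure.

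We quote the two facts that are needed to define $\cT_i$ (Theorems \ref{quotient} and \ref{summands}), neither of which concerns induction. Otherwise the proof uses only adjunction, base change, the K\"unneth formula and the Bruhat decomposition. It includes the associativity and unit axioms. It also covers positive characteristic, as anticipated in the introduction of \cite{kato2}.

The computation of the restriction of $\cL$ is due to Lusztig \cite[\S4]{lusztig}, \cite[\S9.2]{lusztigbook}. We include its proof, with a parity argument in the style of \cite{parity} for the splitting. Shen, Xiao and Xu \cite{sxx} make a related use of it, to pair a convolution with Lusztig's sheaves in their study of cluster characters. The use of the reflection functors of \cite{bgp} on stacks of filtered representations is taken from \cite{monoidality} and goes back to \cite{hall}. The formula in Theorem \ref{induction} has the shape of a Day convolution \cite{day}. Monoidal reflection functors in all symmetrisable types have been constructed algebraically, by much longer arguments, in \cite{kkop} and \cite{murata}; the latter announces a comparison with Kato's functor for a later paper.

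\section{Definitions}

Let $k$ be any field. All our stacks are quotients of complex varieties by linear algebraic groups. We write $D(Y)$ for the bounded constructible derived category of such a stack with coefficients in $k$ \cite{bl,achar}, and put $\homb(\cF,\cG)=\bigoplus_d\Hom(\cF,\cG[d])$. We write $\add(\cF)$ for the class of direct summands of finite direct sums of shifts of $\cF$.

Let $Q$ be a quiver of type ADE with vertex set $I$, in which $i$ is a source. Reversing the arrows at $i$ gives a quiver $Q'$. A prime marks an object attached to $Q'$.

For $\la\in\mathbb NI$, write $X_\la$ for the stack of representations of $Q$ with dimension vector $\la$. For a word $\ii=(i_1,\dots,i_m)$ in $I$ with sum $\la$, let $F_\ii$ be the stack of representations with a complete flag of subrepresentations whose subquotients, from the bottom up, are the simples $S_{i_1},\dots,S_{i_m}$. The map $\pi\colon F_\ii\to X_\la$ is proper. Put
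\[
 \cP_\ii=\pi_*\uk_{F_\ii},\qquad \cL_\la=\bigoplus_\ii\cP_\ii,\qquad R(\la)=\Endb(\cL_\la).
\]
Then $R(\la)$ is the KLR algebra \cite{vv,maksimau}. We have left out the customary shift of $\cP_\ii$ by $\dim F_\ii$; it is restored in Remark \ref{grading}. With our convention, \emph{$R(\la)$ is concentrated in even degrees}. Indeed, up to even shifts it is the equivariant Borel--Moore homology of the variety of representations with two complete stable flags. The relative position of the flags stratifies this variety into vector bundles over homogeneous spaces with connected solvable stabilisers, and these have no odd equivariant homology.

We use graded right modules. One passes to left modules by the anti-involution fixing the KLR generators, which is compatible with induction. The standard isomorphism $R'(\la)\cong R(\la)$ multiplies each crossing by a sign depending only on its two labels \cite{kl2}, so it too is compatible with induction.

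Let $\ula=(\la_1,\dots,\la_n)$ have sum $\la$. An index $\ula$ denotes a product, so that
\[
 X_\ula=\prod_tX_{\la_t},\qquad \cL_\ula=\cL_{\la_1}\boxtimes\dots\boxtimes\cL_{\la_n},\qquad R(\ula)=\bigotimes_tR(\la_t)=\Endb(\cL_\ula).
\]
Let $S(\ula)$ be the stack of representations with an $n$-step filtration whose subquotients, from the bottom up, have dimension vectors $\la_1,\dots,\la_n$. Taking the subquotients and forgetting the filtration give maps
\[
 X_\ula\xleftarrow{\ q\ }S(\ula)\xrightarrow{\ p\ }X_\la
\]
with $q$ smooth and $p$ proper. By base change, $p_*q^*(\cP_{\ii_1}\boxtimes\dots\boxtimes\cP_{\ii_n})=\cP_{\ii_1\cdots\ii_n}$. So $p_*q^*\cL_\ula$ is the image of an idempotent $e\in R(\la)$, and the functor $p_*q^*$ gives the usual concatenation map $R(\ula)\to eR(\la)e$. The induction product of $R(\la_t)$-modules $M_t$ is
\[
 M_1\circ\dots\circ M_n=(M_1\otimes\dots\otimes M_n)\otimes_{R(\ula)}eR(\la).
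\]
By adjunction, the bimodule appearing here is
\begin{equation}\label{bimodule}
 eR(\la)=\homb(\cL_\la,p_*q^*\cL_\ula)=\homb(p^*\cL_\la,q^*\cL_\ula).
\end{equation}

Let $e_i$ and ${}_ie$ be the idempotents given by the words which begin and end with $i$, respectively. Let $\cC_i(\la)$ and ${}_i\cC(\la)$ be the categories of $R(\la)$-modules that they annihilate, and let $\cC_i$ and ${}_i\cC$ be the direct sums over all $\la$.

The conditions $\Hom(S_i,-)=0$ and $\Hom(-,S_i')=0$ define open substacks $U_\la\subset X_\la$ and $U'_\la\subset X'_\la$. Both conditions are stable under extensions. We denote all open inclusions by $j$, and put
\[
 L_\la=j^*\cL_\la,\qquad A(\la)=\Endb(L_\la),\qquad L'_\la=j^*\cL'_\la,\qquad A'(\la)=\Endb(L'_\la).
\]
The first ingredient in the definition of $\cT_i$ is the following.

\begin{theorem}[{\cite[\S3]{kato}; \cite{geometric} in positive characteristic}]\label{quotient}
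Restriction induces isomorphisms $R(\la)/\langle e_i\rangle\cong A(\la)$ and $R'(\la)/\langle{}_ie\rangle\cong A'(\la)$.
\end{theorem}

Thus $\cC_i(\la)$ is the category of $A(\la)$-modules and ${}_i\cC(\la)$ is the category of $A'(\la)$-modules.

\section{A geometric formula for induction}

Everything in this section holds for $Q'$ and ${}_i\cC$ as well, with the same proofs. We use Yoneda's lemma in the following form.

\begin{lemma}\label{yoneda}
Let $L\in D(Y)$, $A=\Endb(L)$ and $K\in\add(L)$. Let $\Phi$ be a graded $k$-linear functor from $D(Y)$, with morphism spaces $\homb$, to graded vector spaces. Then the action map
\[
 \Phi(L)\otimes_A\homb(K,L)\to\Phi(K)\qquad\text{or}\qquad\homb(L,K)\otimes_A\Phi(L)\to\Phi(K),
\]
according as $\Phi$ is contravariant or covariant, is an isomorphism.
\end{lemma}

\begin{proof}
This is clear for $K=L$, and passes to shifts, finite sums and summands.
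\end{proof}

\begin{lemma}\label{restriction}
There exist $\cK\in\add(\cL_\ula)$ and an isomorphism
\[
 \homb(p^*\cL_\la,q^*\cF)\cong\homb(\cK,\cF),
\]
natural in $\cF\in D(X_\ula)$.
\end{lemma}

\begin{proof}
Fix an $I$-graded vector space $W=W^1\oplus\dots\oplus W^n$ with $\dim W^t=\la_t$, filtered by the partial sums. Let $P=H\ltimes N$ be the group of graded automorphisms preserving the filtration, where $H$ is block diagonal and $N$ is the unipotent radical. Let $E^+$ be the space of representations of $Q$ on $W$ preserving the filtration, and $\kappa\colon E^+\to E^0$ the projection onto the block diagonal ones. Then $S(\ula)=[E^+/P]$ and $X_\ula=[E^0/H]$.

Since $P/H$ is an affine space, the forgetful functor from $P$-equivariant to $H$-equivariant complexes is fully faithful. Since $\kappa$ is a vector bundle, say of rank $r$, the functor $\kappa^*=\kappa^![-2r]$ has left adjoint $\kappa_![2r]$. This gives the required isomorphism, with
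\[
 \cK=\kappa_!(\cL_\la|_{E^+})[2r]=g_!\uk_Z[2r].
\]
Here $Z$ is the variety of pairs $(x,\ff)$ with $x\in E^+$ and $\ff$ an $x$-stable complete graded flag in $W$, and $g(x,\ff)=\kappa(x)$.

It remains to show that $\cK\in\add(\cL_\ula)$. Partition $Z$ into finitely many strata $Z_O$ according to the $P$-orbit $O$ of $\ff$. A flag $\ff\in O$ induces a tuple $\gr\ff$ of complete flags in the subquotients $W^t$, whose types $\ii_1,\dots,\ii_n$ depend only on $O$. Let $\mathcal B$ be the variety of tuples of flags of these types, and $Y\subset E^0\times\mathcal B$ the subvariety where the representation preserves the flags. Thus $[Y/H]=\prod_tF_{\ii_t}$. The restriction of $g$ to $Z_O$ factors $H$-equivariantly as
\[
 Z_O\longrightarrow Y\times_{\mathcal B}O\longrightarrow Y\longrightarrow E^0.
\]
Given $\ff$, choose a homogeneous basis of $W$ adapted both to $\ff$ and to the filtration. Using block diagonal matrices in this basis, any element of $E^0$ or $H$ preserving $\gr\ff$ lifts to an element of $E^+$ or $P$ preserving $\ff$. Hence the first arrow is a surjection of vector bundles over $O$, and the second is a fibre bundle whose fibres are $N$-orbits, so are affine spaces. Therefore $(g|_{Z_O})_!\uk$ is an even shift of $\cP_{\ii_1}\boxtimes\dots\boxtimes\cP_{\ii_n}$.

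Adding one stratum at a time exhibits $\cK$ as an iterated extension of even shifts of such summands of $\cL_\ula$. As $R(\ula)$ vanishes in odd degrees, each connecting morphism in turn is zero, and $\cK$ is their direct sum.
\end{proof}

Let $V(\ula)=q^{-1}(U_\ula)$, an open substack of $S(\ula)$. By stability under extensions, $q$ and $p$ restrict to maps $U_\ula\leftarrow V(\ula)\to U_\la$. For $\cF\in D(U_\la)$ and $\cG\in D(U_\ula)$, put
\[
 [\cF,\cG]=\homb_{D(V(\ula))}(p^*\cF,q^*\cG).
\]
This is a graded functor in each variable. We write the action of morphisms as composition, omitting $p^*$ and $q^*$.

\begin{theorem}\label{induction}
For $M_t\in\cC_i(\la_t)$, restriction of \eqref{bimodule} to $V(\ula)$ induces a natural isomorphism of $R(\la)$-modules
\[
 M_1\circ\dots\circ M_n\cong(M_1\otimes\dots\otimes M_n)\otimes_{A(\ula)}[L_\la,L_\ula].
\]
In particular $\cC_i$ is closed under induction.
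\end{theorem}

\begin{proof}
By Lemma \ref{restriction}, equation \eqref{bimodule} and Lemma \ref{yoneda} with $\Phi=\homb(-,\cF)$, composition is an isomorphism
\[
 \homb(\cL_\ula,\cF)\otimes_{R(\ula)}eR(\la)\xrightarrow{\ \sim\ }\homb(p^*\cL_\la,q^*\cF)
\]
for \emph{every} $\cF\in D(X_\ula)$. Take $\cF=j_*L_\ula$. By smooth base change, $q^*j_*=j_*q^*$. So the adjunction $(j^*,j_*)$ turns this isomorphism into
\begin{equation}\label{key}
 A(\ula)\otimes_{R(\ula)}eR(\la)\xrightarrow{\ \sim\ }[L_\la,L_\ula],\qquad a\otimes\phi\mapsto a\,\phi|_{V(\ula)}.
\end{equation}
This is a map of bimodules. Tensor it with $M_1\otimes\dots\otimes M_n$ over $A(\ula)$.
\end{proof}

The rest of this section is needed only for the associativity axiom. The stack $V(\la_1,\la_2,\la_3)$ maps to $V(\la_1,\la_2)\times U_{\la_3}$ and to $V(\la_1+\la_2,\la_3)$. Given $\phi\in[\cF,\cG_1\boxtimes\cG_2]$ and $\psi\in[\cE,\cF\boxtimes\cG_3]$, we may pull back along these maps and compose, obtaining
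\[
 (\phi\boxtimes1)\psi\in[\cE,\cG_1\boxtimes\cG_2\boxtimes\cG_3].
\]
The other bracketing gives an operation $(1\boxtimes\phi)\psi$.

\begin{lemma}\label{associator}
In terms of Theorem \ref{induction}, the canonical isomorphism from $(M_1\circ M_2)\circ M_3$ to $M_1\circ M_2\circ M_3$ is
\[
 (m_1\otimes m_2\otimes\phi)\otimes m_3\otimes\psi\mapsto m_1\otimes m_2\otimes m_3\otimes(\phi\boxtimes1)\psi.
\]
The one from $M_1\circ(M_2\circ M_3)$ is given in the same way by $(1\boxtimes\phi)\psi$.
\end{lemma}

\begin{proof}
The canonical isomorphism is the unique $R(\la)$-linear map sending each $(m_1\otimes m_2\otimes e)\otimes m_3\otimes e$ to $m_1\otimes m_2\otimes m_3\otimes e$. The displayed map is well defined and $R(\la)$-linear by functoriality of pullback. So it is enough to check that $(\epsilon\boxtimes1)\epsilon=\epsilon$, where $\epsilon\colon p^*\cL_\la\to q^*\cL_\ula$ corresponds to $e$ in \eqref{bimodule}.

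By base change, $p^*\cL_\la$ is the direct image of the constant sheaf on the stack of filtered representations equipped with a complete flag. Likewise $q^*\cL_\ula$ comes from the closed substack where the flag refines the filtration, and $\epsilon$ is restriction to this substack. The identity says that this restriction can be carried out one step of the filtration at a time. The other bracketing is the same.
\end{proof}

\section{The reflection functor}

If $s_i\la\notin\mathbb NI$, then $U_\la$ and $U'_\la$ are empty and $\cC_i(\la)={}_i\cC(\la)=0$. We disregard such $\la$ from now on.

\begin{lemma}[\cite{bgp}]\label{reflect}
There are isomorphisms $U_\la\cong U'_{s_i\la}$ and $V(\ula)\cong V'(s_i\ula)$, compatible with passing to subquotients and with forgetting steps of a filtration.
\end{lemma}

\begin{proof}
A representation $W$ of $Q$ lies in $U_\la$ when the map $W_i\to\bigoplus_{i\to a}W_a$ is injective. The condition for $Q'$ is that the map $\bigoplus_{a\to i}W'_a\to W'_i$ be surjective. Replacing the injection by its cokernel and the surjection by its kernel are mutually inverse functors. They are defined in families and act by $s_i$ on dimension vectors. By the snake lemma, they preserve short exact sequences whose terms satisfy these conditions. Hence they preserve filtrations and their subquotients.
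\end{proof}

We identify these stacks, and abbreviate $L'_{s_i\la}$ and $A'(s_i\la)$ to $L'_\la$ and $A'(\la)$ for the rest of the paper. Both $L_\la$ and $L'_\la$ now live on $U_\la$. By Lemma \ref{reflect}, the spaces $[\cF,\cG]$ and the operations $(\phi\boxtimes1)\psi$ and $(1\boxtimes\phi)\psi$ are the same for $Q$ and for $Q'$. Here is the second ingredient in the definition of $\cT_i$.

\begin{theorem}[{\cite[\S3]{kato}; \cite{geometric} in positive characteristic}]\label{summands}
We have $\add(L_\la)=\add(L'_\la)$.
\end{theorem}

In characteristic zero both sides consist of all semisimple complexes on $U_\la$, and in general of all parity complexes. Kato's reflection functor is the resulting Morita equivalence
\[
 \cT_i\colon\cC_i(\la)\to{}_i\cC(s_i\la),\qquad\cT_iM=M\otimes_{A(\la)}\homb(L'_\la,L_\la).
\]
By Lemma \ref{yoneda} it sends $\homb(L_\la,\cF)$ to $\homb(L'_\la,\cF)$ for each $\cF\in D(U_\la)$, which is the description used in \cite{monoidality}.

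\section{Monoidality}

\begin{theorem}\label{main}
Over any field, $\cT_i\colon\cC_i\to{}_i\cC$ is an equivalence of monoidal categories.
\end{theorem}

\begin{proof}
Let $M_t\in\cC_i(\la_t)$ and put $M=M_1\otimes\dots\otimes M_n$. There are natural isomorphisms of $A'(\la)$-modules
\begin{equation}\label{chain}
\begin{aligned}
 \cT_iM_1\circ\dots\circ\cT_iM_n
 &\cong M\otimes_{A(\ula)}\homb(L'_\ula,L_\ula)\otimes_{A'(\ula)}[L'_\la,L'_\ula]\\
 &\cong M\otimes_{A(\ula)}[L'_\la,L_\ula]\\
 &\cong M\otimes_{A(\ula)}[L_\la,L_\ula]\otimes_{A(\la)}\homb(L'_\la,L_\la)\\
 &\cong\cT_i(M_1\circ\dots\circ M_n).
\end{aligned}
\end{equation}
The first is Theorem \ref{induction} for $Q'$ together with the K\"unneth formula, and the last is Theorem \ref{induction} for $Q$. The middle two are Lemma \ref{yoneda}, which applies because $L_\ula\in\add(L'_\ula)$ and $L'_\la\in\add(L_\la)$. Call the composite $J_n$. Then $J_2$ is the required isomorphism $\cT_iM_1\circ\cT_iM_2\cong\cT_i(M_1\circ M_2)$.

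It remains to check the axioms. No Koszul signs occur, since $A(\la)$, $A'(\la)$, $[L_\la,L_\ula]$ and $[L'_\la,L'_\ula]$ are concentrated in even degrees by Theorem \ref{quotient} and \eqref{key}. Unwinding \eqref{chain}, we find that
\begin{equation}\label{explicit}
 J_n\bigl((m_1\otimes f_1)\otimes\dots\otimes(m_n\otimes f_n)\otimes\phi'\bigr)=\sum_a(m_1\otimes\dots\otimes m_n\otimes\phi_a)\otimes g_a
\end{equation}
whenever $(f_1\boxtimes\dots\boxtimes f_n)\phi'=\sum_a\phi_ag_a$ in $[L'_\la,L_\ula]$.

The stack $U_0$ is a point, so $\cT_i(k)=k$. If $\la_1$ or $\la_2$ is zero, then $p$ and $q$ are identity maps, and so is $J_2$. This gives the unit axioms.

For associativity, consider an element
\[
 z=\bigl((m_1\otimes f_1)\otimes(m_2\otimes f_2)\otimes\phi'\bigr)\otimes(m_3\otimes f_3)\otimes\psi'
\]
of $(\cT_iM_1\circ\cT_iM_2)\circ\cT_iM_3$. Write $(f_1\boxtimes f_2)\phi'=\sum_a\phi_ag_a$ and $(g_a\boxtimes f_3)\psi'=\sum_b\psi_{ab}h_{ab}$. Applying $J_2$ twice sends $z$ to
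\[
 \sum_{a,b}\bigl((m_1\otimes m_2\otimes\phi_a)\otimes m_3\otimes\psi_{ab}\bigr)\otimes h_{ab}.
\]
We also have
\[
 (f_1\boxtimes f_2\boxtimes f_3)(\phi'\boxtimes1)\psi'=\sum_a(\phi_a\boxtimes1)(g_a\boxtimes f_3)\psi'=\sum_{a,b}(\phi_a\boxtimes1)\psi_{ab}h_{ab}.
\]
By Lemma \ref{associator} and \eqref{explicit}, applying $J_2$ twice therefore agrees with $J_3$ once the brackets are removed. The same calculation applies to the other bracketing. Both composites in the associativity axiom are thus equal to $J_3$.
\end{proof}

\begin{remark}\label{grading}
The theorem also holds for the customary grading. To obtain it, replace $\cP_\ii$ by $\cP_\ii[\dim F_\ii]$ and $q^*$ by $q^*[\dim q]$, where $\dim q$ is the relative dimension. This only regrades the algebras and bimodules above, and we keep the same maps. Since $\dim F_{\ii_1\cdots\ii_n}=\dim q+\sum_t\dim F_{\ii_t}$, the isomorphisms \eqref{bimodule} and \eqref{key} still have degree zero. The number $\dim q$ can be read off from $V(\ula)\to U_\ula$, so it is the same for $Q$ and $Q'$ by Lemma \ref{reflect}. Hence every isomorphism in \eqref{chain} still has degree zero.
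\end{remark}

\begin{remark}
The assumption of finite type enters only through Theorems \ref{quotient} and \ref{summands}. The proof therefore applies to any quiver without loops and any field for which these two statements hold. This includes the functors defined in \cite[\S3]{kato2} for symmetric Kac--Moody types in characteristic zero.
\end{remark}

\end{document}
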